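\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}\def\T{{\mathbb T}}\def\F{{\mathbb F}}
\newcommand{\ii}{{\rm i}}

\title[The normal form of the NLS of any degree]{Separation and irreducibility for the normal form of the non--linear Schr\"odinger equation of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For generic tangential sites, we prove that the normal form of the completely resonant NLS satisfies the three Melnikov conditions and has an elliptic region, in every degree $2q+1$ and every dimension $n$. The characteristic polynomials of its blocks are irreducible if $q+1$ is prime or if there are at least $3q+2n-2$ tangential sites. The bound $n+1$ on the size of the blocks, valid for the cubic equation, fails for every $q\ge2$.
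\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the normal form of the equation
\begin{equation}\label{nls}
-\ii u_t+\Delta u=|u|^{2q}u,\qquad q\ge1,
\end{equation}
on the torus $\T^n$, near the small solutions which excite $m$ Fourier modes $S=\{v_1,\dots,v_m\}$, the {\em tangential sites}. For generic $S$ the normal form is a direct sum of finite matrices which depend on the actions $\xi_1,\dots,\xi_m$. Since there are no external parameters, it is not clear that the eigenvalues of these matrices are different functions of $\xi$. This is the second Melnikov condition of KAM theory, and we prove it for all $q,n,m$.

\subsection{Background}
For $q=1$, M.~Procesi and C.~Procesi \cite{PP0} reduced the normal form to constant coefficients, with blocks of size at most $n+1$, and verified the second Melnikov condition for $n\le3$. They conjectured that the characteristic polynomials of the blocks are always irreducible and distinct. The cubic case was completed in all dimensions by Procesi, Procesi and Nguyen \cite{PPN} (see also \cite{P}), and the corresponding KAM theorem is in \cite{PP2}.

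For $q>1$ the normal form was constructed in \cite{PP1}. The blocks there have size at most $2n$, and it is left open whether $n+1$ suffices. Nguyen \cite{N} treated the blocks with one edge, which covers $n=1$ and suitable sets $S$ for $n=2$. In higher dimension the eigenvalues were only known to have bounded multiplicity. For this reason the KAM theorem of \cite{PP3} has to allow multiple eigenvalues and nilpotent parts.

\subsection{Description of the methods and results}
As in \cite{PP0,PPN}, we argue by induction, setting one $\xi_i$ equal to zero. In \cite{PPN} this induction rests on the affine independence of the vertices of a block. Our results are the following.

{\bf 1.} Affine independence is false for every $q\ge2$ (Theorem \ref{T3}). A weaker property survives: the product of two different coordinates is an affine function on each block.

{\bf 2.} This property suffices to attach a set of vertices to each irreducible factor of a characteristic polynomial, and to recover the set from the factor. The Melnikov conditions and the elliptic region follow, without restrictions on $q,n,m$ (Theorem \ref{T1}). For $q=1$ we obtain a new proof of the separation and irreducibility theorem of \cite{PPN}, with no computer algebra.

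{\bf 3.} If $q+1$ is a prime $p$, the matrices are diagonal modulo $p$, and we prove irreducibility by $p$--adic perturbation theory. For other $q$, the actions of unused tangential sites let us pass to a lower degree of the form $p-1$ (Theorem \ref{T2}). Congruences were used before in the parity test of \cite{PP0} and, for the prime divisors of $q+1$, in \cite{N}.

We do not settle irreducibility when $q+1$ is composite and $m<3q+2n-2$. Theorem \ref{T1} does not depend on it. All our statements are about the normal form; we do not carry out a KAM iteration.

\section{Notations}
\subsection{The normal form}
We recall the construction of \cite{PP1}. Let $e_i$ be the basis of $\Z^m$ and $S^c=\Z^n\setminus S$. For $\ell\in\Z^m$ put
$$\eta(\ell)=\sum\ell_i,\quad \pi(\ell)=\sum\ell_iv_i,\quad \pi^{(2)}(\ell)=\sum\ell_i|v_i|^2,\quad |\ell|=\sum|\ell_i| .$$
With $\psi=\sum\sqrt{\xi_i}\,e^{\ii x_i}$, define $c(\ell)$ by
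$$(q+1)|\psi|^{2q}+q|\psi|^{2q-2}(\psi^2+\bar\psi^2)=\sum_{\eta(\ell)=0,\pm2} c(\ell)e^{\ii(\ell,x)}.$$
We write $\gamma=(|\ell_1|,\dots,|\ell_m|)$ throughout. The multinomial formula gives
\begin{equation}\label{c}
c(\ell)=q!\,(q+1)!\ \xi^{\gamma/2}\sum_{\alpha\in\N^m,\ |\alpha|=q-|\ell|/2}\frac{\xi^\alpha}{\alpha!\,(\alpha+\gamma)!}.
\end{equation}
Set $\mu_i:=c(2e_i)$. This polynomial is divisible by $\xi_i$ and equals $q$ at $\xi=e_i$.

After one step of Birkhoff normal form, and for generic $S$, the truncated system has the invariant tori $u_{v_i}=\sqrt{\xi_i}e^{\ii x_i}$, $u_k=0$ for $k\in S^c$. Their frequencies are
$$\omega_i=|v_i|^2+q!\,(q+1)!\sum_{|\alpha|=q}\frac{\xi^\alpha}{\alpha!^2(\alpha_i+1)}=|v_i|^2+c(0)-\mu_i .$$
The {\em normal form} is the Hamiltonian of $\dot x=\omega$ together with the linearized equations
\begin{equation}\label{lin}
-\ii\dot z_k=|k|^2z_k+\sum c(\ell)e^{\ii(\ell,x)}z_l^{\sigma},\qquad k\in S^c .
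\end{equation}
Here $z^+=z$, $z^-=\bar z$, and the sum is over $l\in S^c$, $\sigma=\pm1$ and $\ell$ such that $\eta(\ell)=1-\sigma$, $\pi(\ell)=k-\sigma l$, $\pi^{(2)}(\ell)=|k|^2-\sigma|l|^2$.

\subsection{The graphs}
Fix a {\em momentum} $h\in\Z^n$. To $a\in\Z^m$ with $\eta(a)=\pm1$ we attach a {\em sign}, a {\em site} and an {\em energy}:
$$\sigma_a=\eta(a),\qquad k_a=\sigma_a(h+\pi(a)),\qquad K(a)=\sigma_a|k_a|^2-\pi^{(2)}(a).$$
The graph $\Lambda_h$ has as vertices those $a$ with $k_a\in S^c$. Two vertices $a\ne b$ form an edge if $|a-b|\le2q$ and $K(a)=K(b)$. The {\em length} and the {\em support} of the edge are those of $a-b$. The edge is {\em black} if $\sigma_a=\sigma_b$ and {\em red} otherwise. A {\em block} is a connected component of some $\Lambda_h$. The images of all the edges under $a\mapsto k_a$ form the geometric graph $\Gamma_S$ on $S^c$.

On a block $A$, of energy $K_A$, the variables $w_a=e^{-\ii(a,x)}z_{k_a}^{\sigma_a}$ turn \eqref{lin} into $-\ii\dot w=(K_A+C_A)w$, where
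\begin{equation}\label{C}
(C_A)_{aa}=(a,\mu),\qquad (C_A)_{ab}=\sigma_a\,c(a-b)\quad(a\ne b).
\end{equation}
Changing the sign of $\sqrt{\xi_i}$ conjugates $C_A$ by ${\rm diag}((-1)^{a_i})$. Hence $\chi_A:=\det(t-C_A)$ lies in $\Z[\xi][t]$.

Two operations on blocks preserve the sites. The {\em translation} $(h,A)\mapsto(h+\pi(\nu),A-\nu)$, with $\eta(\nu)=0$, adds $(\omega,\nu)$ to $K_A+C_A$. The {\em conjugation} $(h,A)\mapsto(-h,-A)$ changes the sign of this matrix.

\subsection{Generic sites}
We use the following result of \cite{PP1}, in the form recalled in \cite[\S5]{PP3}: {\em if $S$ lies outside a suitable algebraic hypersurface, the tori above are invariant and every component of $\Gamma_S$ has at most $2n+1$ points.}

\begin{definition}\label{gen}
Put $D_{ij}=|v_i-v_j|^2$. We call $S$ {\em generic} if it lies outside that hypersurface and $\sum_{i<j}r_{ij}D_{ij}\ne0$ for all integers $r_{ij}$ with $0<\sum|r_{ij}|\le M$.
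\end{definition}
The constant $M=M(n,q)$ is fixed in the proof of Lemma \ref{basic}. These inequalities are of the same kind as the quadratic constraints of \cite{PP1}.

\section{Main results}
Over each component of $\Gamma_S$ choose a block $(h,A)$ containing $e_1$. It maps bijectively onto the component (Lemma \ref{basic}). The $w_a$ are then the symplectic coordinates in which \cite{PP1} reduces the normal form to constant coefficients. Label the eigenvalues of $K_A+C_A$ as $\tilde\Omega_k(\xi)$, where $k$ runs over the component, and put $h_k=h$.

The {\em Melnikov expressions} allowed by conservation of mass and momentum are, for $\eta(\nu)=0$,
\begin{equation}\label{mel}
\begin{array}{ll}
(\omega,\nu),&\nu\ne0,\ \pi(\nu)=0,\\
(\omega,\nu)+\tilde\Omega_k,&\pi(\nu)+h_k=0,\\
(\omega,\nu)+\tilde\Omega_k+\sigma\tilde\Omega_l,\quad&\pi(\nu)+h_k+\sigma h_l=0,\ (\nu,\sigma,l)\ne(0,-1,k).
\end{array}
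\end{equation}

\begin{theorem}\label{T1}
Let $q,n,m\ge1$ and let $S$ be generic.

i) For $\xi$ outside an algebraic hypersurface, every block has simple eigenvalues. In particular the normal form is diagonalizable over $\C$.

ii) The zeros of each expression in \eqref{mel} lie in an algebraic hypersurface. Thus the three Melnikov conditions hold for almost every $\xi$.

iii) On a non--empty open cone of $\R^m_+$ all the $\tilde\Omega_k$ are real. There a linear symplectic change of the $w_a$ brings the normal form to $(\omega,y)+\sum_k\pm\tilde\Omega_k|\zeta_k|^2$, where $y$ is conjugate to $x$.
\end{theorem}

\begin{theorem}\label{T2}
Let $S$ be generic.

i) The polynomials $\chi_A$ of the blocks of $\Lambda_h$ are squarefree and pairwise coprime.

ii) If $q+1$ is prime, or if $m\ge3q+2n-2$, they are irreducible in $\C[\xi,t]$.
\end{theorem}

\begin{theorem}\label{T3}
Let $q\ge2$ and $m\ge n\ge7$. Put $s=\lfloor n/6\rfloor$ if $q=2$ and $s=\lfloor n/4\rfloor$ if $q\ge3$. The sets $S\in\Z^{nm}$ for which $\Gamma_S$ has a component with at least $n+1+s$ points are Zariski dense. Hence no polynomial inequality on $S$ can bound the size of the blocks by $n+1$.
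\end{theorem}

\part{The dynamical consequences}
\section{Proof of Theorems \ref{T1} and \ref{T2} i)}
Let $\emptyset\ne I\subset\{1,\dots,m\}$. An {\em $I$--fibre} is a maximal set of vertices of a block which agree in the coordinates outside $I$. An {\em $I$--component} is a connected component of an $I$--fibre. To {\em restrict to $I$} means to set $\xi_j=0$ for all $j\notin I$.

By \eqref{c}, the restriction of $C_A$ to $I$ is a direct sum over the $I$--components. For a union $F$ of $I$--components, let $\chi^I_F$ be the corresponding characteristic polynomial. The next statement is proved in \S\ref{sep}.

\begin{proposition}\label{classes}
Every $I$--component $F$ has a partition into subsets $B$, the {\em $I$--classes}, and a factorization $\chi^I_F=\prod_BP^I_B$, with the following properties. Each $P_B^I$ has integer coefficients, is monic of degree $|B|$ in $t$, and is irreducible over $\C$. Moreover:

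a) If $\emptyset\neq J\subset I$, an $I$--class $B$ is a union of $J$--classes, and $P^I_B$ restricts to the product of their polynomials.

b) The two ends of an edge with support $\{i,j\}$ form an $\{i,j\}$--class.

c) If $P^I_B=P^I_{B'}$, for classes in any two blocks, then $B$ and $B'$ have the same projection to $\Z^I$.
\end{proposition}

\begin{remark}\label{sqf}
Two vertices of a block differ in at least two coordinates (Lemma \ref{basic}). So an $I$--fibre $F$ projects injectively to $\Z^{I\setminus i}$ for each $i\in I$. If $|I|\ge2$, the Proposition for $I\setminus i$ then shows that $\chi_F^I|_{\xi_i=0}$ is squarefree.
\end{remark}

Taking $I=\{1,\dots,m\}$ in c) gives Theorem \ref{T2} i).

\begin{proof}[Proof of Theorem \ref{T1}]
i) Up to scalar summands there are finitely many matrices $C_A$, and their discriminants are non--zero polynomials.

ii) The expressions are algebraic functions, so it suffices to show that none vanishes on an open set. For the first this holds because the $\mu_i$ are linearly independent. Twice the second expression is an instance of the third.

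Suppose that the third vanishes. Let $A,A'$ be the chosen blocks over $k,l$. Then $(\omega,\nu)+\tilde\Omega_k=-\sigma\tilde\Omega_l$ is a common eigenvalue of the blocks $A-\nu$ and $-\sigma A'$, which have the same momentum. The eigenvalues of the matrices \eqref{C} are homogeneous of degree $q$, so $\chi_{A-\nu}$ and $\chi_{-\sigma A'}$ have a common root. By Theorem \ref{T2} i) the two blocks coincide. Comparing sites, we get $A=A'$ and $a-\nu=-\sigma a$ for $a\in A$. Applying $\eta$ gives $\sigma=-1$, hence $\nu=0$, and then $k=l$ by i). This case was excluded.

iii) Let $[j]=\{1,\dots,j\}$. We show by induction that the polynomials of all $[j]$--fibres have real simple roots on some open subset of $\R_+^j$. For $j=1$ they are linear. In the open set obtained for $j-1$, Remark \ref{sqf} provides a point where all the $\chi_F^{[j]}|_{\xi_j=0}$ have simple roots. These roots are real, and they remain real and simple nearby, in particular for small $\xi_j>0$. For $j=m$ homogeneity gives a cone.

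Finally $C_A$ is symmetric for the form ${\rm diag}(\sigma_a)$. On the cone its eigenvectors are therefore real, orthogonal and non--isotropic. Normalizing them to have square $\pm1$ gives the symplectic change of variables. It is bounded because only finitely many matrices occur.
\end{proof}

\part{The algebraic and combinatorial Theorems}
\section{The geometry of a block}\label{geo}
Let $a\neq b$ be vertices of a block and $\ell=b-a$. Then
\begin{equation}\label{cons}
\sigma_b-\sigma_a=\eta(\ell),\quad \sigma_bk_b-\sigma_ak_a=\pi(\ell),\quad \sigma_b|k_b|^2-\sigma_a|k_a|^2=\pi^{(2)}(\ell).
\end{equation}
These relations are unchanged if we move the origin of $\R^n$. Put $Q(\ell)=\sum_{i<j}\ell_i\ell_jD_{ij}$, so that $|\pi(\ell)|^2=\eta(\ell)\pi^{(2)}(\ell)-Q(\ell)$. Taking the origin at $k_a$, we see that $K(a)=K(b)$ is equivalent to
\begin{equation}\label{root}
\sigma_a\sum_i\ell_i|k_a-v_i|^2+Q(\ell)=0 .
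\end{equation}
Lemma \ref{basic} ii), iii) and Lemma \ref{pairs} i) below are versions of the analysis of avoidable resonances in \cite{PP0,PP1}.

\begin{lemma}\label{basic}
Let $A$ be a block.

i) The difference $\ell$ of two vertices satisfies $2|\ell_i|\le|\ell|$ for all $i$.

ii) The map $a\mapsto k_a$ is injective on $A$, so $|A|\le2n+1$.

iii) For $i\ne j$, the function $a\mapsto a_ia_j$ coincides on $A$ with an affine function.
\end{lemma}
\begin{proof}
i) Otherwise, up to exchanging $a$ and $b$, we have $\eta(\ell)=2$ and $\ell_i$ is the only positive coordinate. With the origin at $v_i$, \eqref{cons} gives $|k_a|^2+|k_b|^2\le0$. So $k_a\in S$, which is excluded.

ii) It suffices to treat a connected subset with at most $2n+2$ vertices. If $k_a=k_b$, take this point as origin. Then $\pi^{(2)}(\ell)=0$, and $Q(\ell)=0$ by \eqref{root}. For $M$ large all $\ell_i\ell_j$ with $i\neq j$ vanish, contradicting i).

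iii) Fix $a\in A$ and a relation $\sum_b\nu_b(b-a)=0$. By \eqref{root}, $\sum\nu_bQ(b-a)=0$. By ii), these relations have an integer basis bounded in terms of $n$ and $q$. For $M$ large we get $\sum\nu_b(b-a)_i(b-a)_j=0$ for all $i\ne j$. So $(b-a)_i(b-a)_j$ is a linear function of $b-a$ on $A$.
\end{proof}

Two vertices of a block whose difference has support $\{i,j\}$ form a {\em pair of type $\{i,j\}$}. By i), a pair is either black, with difference $s(e_i-e_j)$, or red, with difference $\pm(e_i+e_j)$. A red pair is always an edge.

\begin{lemma}\label{pairs}
In a block:

i) The vertices of a given sign are affinely independent. So an $I$--fibre has at most $|I|$ of them.

ii) A vertex belongs to at most one pair of each type.

iii) Different two--element subsets never have proportional differences. In particular there is at most one pair of each type and colour.
\end{lemma}
\begin{proof}
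i) Take a minimal dependent set of vertices of sign $\sigma$, and three of its points $a,b,b'$. On this set $x_i^2=\sigma x_i-\sum_{j\ne i}x_ix_j$, so every quadratic function is affine. By minimality there are affine functions equal to $1$ at $a$ and supported on $\{a,b\}$ and on $\{a,b'\}$ respectively. Their product is supported at $a$ alone, which contradicts the dependence.

ii) Let $\rho_i=|k_a-v_i|^2>0$. By \eqref{root}, a black pair at $a$ requires $\sigma_a(\rho_i-\rho_j)=sD_{ij}$, which determines $s$. A red pair requires $\rho_i+\rho_j=D_{ij}$, and then $|\rho_i-\rho_j|<D_{ij}$.

iii) Let both differences be multiples of $f$, and let $g$ be the difference of the two midpoints. Applying the resulting affine dependence to $x_ix_j$ gives $f_ig_j+f_jg_i=0$ for $i\ne j$. So the support of $g$ lies in that of $f$. If the latter has two elements, we contradict ii). Otherwise $g=0$ and we have four collinear vertices. On a line $\eta$ is constant or injective, so they have the same sign, against i).
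\end{proof}

Let $|I|\ge3$. A {\em star} in an $I$--fibre is a set of vertices $a^i=o+s_ie_i$, $i\in I$, with $o\in\Z^m$ and all $s_i\ne0$. Write $\sigma_i$ for the sign of $a^i$. If the $\sigma_i$ are all equal, so are the $s_i$. Otherwise the red pairs force $s_i=\sigma_i$ and $\eta(o)=0$.

\begin{lemma}\label{star}
An $I$--fibre containing a star has at most one further vertex $o+d$. The vector $d$ has at least three non--zero coordinates.
\end{lemma}
\begin{proof}
The second claim follows from Lemma \ref{pairs} ii). Put $\phi(d)=\sum d_i/s_i$. By Lemma \ref{basic} iii) there are constants $\kappa_{ij}$ with $d_id_j=\kappa_{ij}(\phi(d)-1)$ on the fibre, for $i\ne j$. So for two further vertices $o+d$, $o+d'$ the products $d_id_j$ and $d'_id'_j$ are proportional. As the supports have at least three elements, $d'=\theta d$ with
$$\theta\ne1,\qquad \theta^2(\phi(d)-1)=\theta\phi(d)-1 .$$

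If the star has both signs, $\eta(d)$ and $\eta(d')$ are $\pm1$. Then $\theta=-1$ and $\phi(d)=0$. This is impossible because $\phi(d)\equiv\eta(d)$ modulo $2$.

Otherwise we may assume that the star is positive, and then $o+d$, $o+d'$ are negative. This gives successively $\eta(d)=0$, $s_i=2$, $\phi(d)=0$ and $\theta=-1$. Put $y=h+\pi(o)$. The equation $K(a^i)=\frac12(K(o+d)+K(o-d))$ reads $2|y+v_i|^2+|\pi(d)|^2=0$. It cannot hold for two values of $i$.
\end{proof}

\begin{remark}\label{lower}
In \S\S\ref{mat}--\ref{prime} a block enters only through these three lemmas. The results therefore hold, on the same set of vertices, for the matrices $C^{(s)}$ obtained by replacing $q$ with any $1\le s\le q$ in \eqref{c} and \eqref{C}. The edges for $C^{(s)}$ are those of length at most $2s$.
\end{remark}

\section{The Matrices}\label{mat}
\begin{lemma}\label{two}
Proposition \ref{classes} holds for $|I|\le2$, with the $I$--components as classes.
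\end{lemma}
\begin{proof}
A single vertex gives $t-(a,\mu)$, which determines the projection of $a$. The only other components are edges of type $I$, say $I=\{1,2\}$. Let $\Delta$ be the discriminant of such an edge. We show that it is not a square.

For a red edge, $\Delta=(\mu_1+\mu_2)^2-4c^2$ is positive at $(1,0)$. At $(1,1)$ we have $\mu_i=q\binom{2q}{q+1}$ and $c=q\binom{2q}{q}$, so $\Delta<0$ there.

For a black edge $s(e_1-e_2)$, with $1\le s\le q$, we have $\Delta=s^2(\mu_1-\mu_2)^2+4c^2$. Suppose $\Delta=\delta^2$. Then $\delta$ has rational coefficients, since $\Delta(1,0)=(sq)^2$. It is symmetric, since $\Delta$ is symmetric and $\Delta(1,1)>0$. The polynomials $R_\pm=\frac12(\delta\pm s(\mu_1-\mu_2))$ have product $c^2$ and difference $s(\mu_1-\mu_2)$, so they have integer coefficients. They are exchanged by $\xi_1\leftrightarrow\xi_2$, so they have the same content. Since $(q+1)^2$ divides $c^2$, Gauss' lemma shows that $q+1$ divides both. Hence $q+1$ divides $sq$, which is false.

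For c), the roots at $\xi=e_1$ and $\xi=e_2$ determine the square in $\Z^2$ of which the edge is a diagonal. The sign of $\Delta(1,1)$ gives the colour, and so the diagonal.
\end{proof}

Next we expand near $\xi=e_1$. Let $F$ be an $I$--component with $1\in I$. Put $\xi_1=z_1=1$ and $\xi_j=\varepsilon^2z_j^2$ for the other $j\in I$. At $\varepsilon=0$ the matrix is ${\rm diag}(qa_1)$. Write $[\ell]=z_iz_j$ if $\ell=\pm e_i\pm e_j$ with $i\ne j$, and $[\ell]=0$ otherwise.

\begin{lemma}\label{pert}
The eigenvalues near $q\kappa$ are $\kappa\mu_1+q(q+1)\varepsilon^2\theta+o(\varepsilon^2)$. Here $\theta$ runs over the eigenvalues of the following matrix on the {\em level} $\{a\in F:a_1=\kappa\}$:
$$E_{ab}=\delta_{ab}\,\frac q2\sum_{j\in I\setminus1}a_jz_j^2+q\sigma_a[a-b]+(q+1)\sum_{d\in F,\ d_1\ne\kappa}\frac{\sigma_a\sigma_d[a-d][d-b]}{\kappa-d_1}.$$
\end{lemma}
\begin{proof}
By \eqref{c}, to leading order $\mu_j=\frac12q^2(q+1)\xi_j$, $c(e_1\pm e_j)=q(q+1)\sqrt{\xi_j}$ and $c(e_j\pm e_l)=q^2(q+1)\sqrt{\xi_j\xi_l}$. By Lemma \ref{basic} i), all other off--diagonal entries are $O(\varepsilon^2)$ between levels and $O(\varepsilon^3)$ within a level. Now take the Schur complement.
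\end{proof}

Let $I=\{1,2,3\}$. Put $T=\{0,e_1+e_2,e_1+e_3,e_2+e_3\}$ and $T'=e_1+e_2+e_3-T$. A {\em tetrahedron} is a subset of an $I$--fibre which projects onto a translate of $T$ or $T'$. It consists of a star and one more vertex, so it is the whole fibre. Its signs are determined by its projection, and $C_{T'}=\mu_1+\mu_2+\mu_3-C_T$.

\begin{lemma}\label{tetra}
We have $\chi^I_T\ne\chi^I_{T'}$, and no monic factor of either polynomial has a simple root at $\xi=e_1$.
\end{lemma}
\begin{proof}
Put $x=z_2^2$, $y=z_3^2$ and $\alpha=\frac32q+2$. On the levels $1$ and $0$ of $T$, the $2\times2$ matrix $E$ has discriminant
$$\alpha^2(x-y)^2+4q^2xy\qquad\text{and}\qquad \alpha^2(x+y)^2-4(q+2)^2xy$$
respectively. For $T'$ the two levels are exchanged. The two forms differ, since $\alpha^2-q^2-(q+2)^2=q(q+8)/4$. Neither is a square, since $0<q<q+2<\alpha$. A simple root of a factor would be analytic in $\xi$ and would give an eigenvalue of $E$ linear in $x,y$.
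\end{proof}

\section{Separation}\label{sep}
We prove Proposition \ref{classes} by induction on $|I|\ge3$. Let $F$ be an $I$--component and $P$ a monic factor of $\chi_F^I$. By Remark \ref{sqf}, $P|_{\xi_i=0}$ is the product over the $(I\setminus i)$--classes of a well defined subset $B_i\subset F$. The main point is that $B_i$ does not depend on $i$.

Set $\xi_i=\xi_j=0$. By a) and c), $B_i$ and $B_j$ have the same projection to $\Z^{I\setminus\{i,j\}}$, counted with multiplicity. Together with b) this gives two rules.
\begin{itemize}
\item[(R1)] Every vertex of $B_i\setminus B_j$ forms a pair of type $\{i,j\}$ with a vertex of $B_j\setminus B_i$. We call such a pair {\em exchanged}.
\item[(R2)] If $l\ne i,j$, then $B_l$ contains both ends or neither end of an edge with support $\{i,j\}$.
\end{itemize}

\begin{lemma}\label{exch}
Suppose that the $B_i$ are not all equal. Then, after possibly replacing $P$ by $\chi_F^I/P$, there are a star $\{a^i\}$ and a set $B_0$ disjoint from it with $B_i=B_0\cup\{a^i\}$.
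\end{lemma}
\begin{proof}
Take any three indices, say $1,2,3$, and consider the exchanged pairs whose type lies in $\{1,2,3\}$. A vertex belongs to none of them or to two of different types. So these pairs form disjoint cycles. By Lemma \ref{pairs} there are at most three pairs of each colour, and a cycle has at most three vertices of each sign.

We claim that each cycle is a triangle. This is clear if it is black. Otherwise it has two red pairs, which cut it into two paths. They cannot both have three vertices, since this needs four black pairs. Two cases remain to be excluded.

{\em One path has two vertices and the other at least two.} Let the first be a pair of type $\{2,3\}$. The red pairs then have types $\{1,2\}$ and $\{1,3\}$. So the ends of the other path have the same first coordinate. They form a second black pair of type $\{2,3\}$, which is impossible.

{\em One path is a vertex $b$ and the other is $a,d,a'$.} Let $ba$ and $ba'$ have types $\{1,2\}$ and $\{1,3\}$. Then $a,a'$ form a pair of type $\{2,3\}$, so $ad$ has type $\{1,3\}$. Thus neither $a$ nor $b$ is in an exchanged pair of type $\{2,3\}$. Exactly one of them lies in $B_2$, hence exactly one lies in $B_3$. This contradicts (R2).

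Two triangles would need three red pairs, whereas each has an even number. So there is at most one. Thus any three of the $B_i$ are either equal or differ pairwise by the exchange of one element. Since they are not all equal, the second alternative holds for all triples.

Write $B_1=B_0\cup\{a\}$ and $B_2=B_0\cup\{b\}$. Any other $B_i$ has the form $B_0\cup\{d\}$ or $(B_0\cup\{a,b\})\setminus\{d\}$, and the two forms cannot both occur. Passing to complements if needed, we get $B_i=B_0\cup\{a^i\}$. By (R1), $a^i-a^j$ has support $\{i,j\}$, so the $a^i$ form a star.
\end{proof}

\begin{lemma}\label{const}
The sets $B_i$ are all equal.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma \ref{exch}. Shifting $t$ by $(o,\mu)$, we may measure coordinates from $o$, keeping the signs. By Lemma \ref{star}, $F$ consists of the $a^i=s_ie_i$ and possibly one vertex $d$. Say that $d$ is {\em attached} to $a^i$ if they form an edge with support of size two. This forces $d_i=s_i$.

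Suppose that $d$ is attached to $a^1$ and $a^2$. Then $d=s_1e_1+s_2e_2+d_3e_3$, say. The pairs $da^1$ and $a^2a^3$ have the same type, hence opposite colours. So $d_3=s_3$, and all $s_i=\pm1$. By (R2), $d\in B_1$, hence $d\in B_0$. If $I$ had a fourth index $l$, (R2) would give $d\notin B_l$. So $F$ is a tetrahedron. Since $B_2=\{a^2,d\}$, the polynomial $P$ has simple roots at $\xi=e_1$, against Lemma \ref{tetra}.

We may therefore choose the index $1$ so that, if $d$ exists, $d_1\ne0$ and $d$ is not attached to any $a^j$ with $j\ne1$. The level $0$ is then $\{a^j\}_{j\ne1}$. It contains exactly one point of $B_2$, so $0$ is a simple root of $P$ at $\xi=e_1$. Let $\lambda(\xi)$ be its analytic continuation.

Given $l\ne1$, choose $j\in I\setminus\{1,l\}$. The vertex $a^j\in B_j$ is a $\{1,l\}$--class with polynomial $t$. So $\lambda$ vanishes when restricted to $\{1,l\}$. Hence $\lambda=O(\varepsilon^4)$, and the matrix $E$ of the level $0$ is singular.

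If the $s_j$ have a common value $s$ with $|s|\ge2$, then $E={\rm diag}(\frac12qsz_j^2)$. Otherwise $s_j=\epsilon\sigma_j$ for some $\epsilon=\pm1$, and $E_{jl}=\sigma_jz_jz_lG_{jl}$ with
$$G_{jl}=-\tfrac q2\delta_{jl}-1\quad(\epsilon=1),\qquad G_{jl}=-\tfrac{3q}2\delta_{jl}+2q+1\quad(\epsilon=-1).$$
In each case $E$ is invertible, a contradiction.
\end{proof}

Each irreducible factor of $\chi_F^I$ now defines a subset of $F$, and we take these subsets as the $I$--classes. Property a) holds by construction. A monic factor is determined by its restriction to $\xi_i=0$, so it is fixed by all automorphisms of $\C$. By Gauss' lemma it has integer coefficients.

It remains to prove c). Let $P_B^I=P_{B'}^I$. Identify $B,B'$ with their projections to $\Z^I$, and consider the Laurent polynomial
$$f=\sum_{a\in B}x^a-\sum_{a\in B'}x^a .$$
By induction $B$ and $B'$ have the same projection along every coordinate axis. So they have the same barycentre, and $f=g\prod_{i\in I}(1-x_i)$.

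Suppose $f\ne0$. Then its highest and lowest degrees differ by at least $|I|\ge3$. In each of the two sums the degrees take one value, or two values at distance $2$. Since the mean degrees are equal, the only possibility is, up to exchanging $B$ and $B'$, that the degrees are $\kappa,\kappa+2$ for $B$ and $\kappa+1,\kappa+3$ for $B'$. Then $|I|=3$, $g$ is homogeneous, and
$$\sum_Bx^a=g\,(1+x_1x_2+x_1x_3+x_2x_3),\qquad\sum_{B'}x^a=g\,(x_1+x_2+x_3+x_1x_2x_3).$$
As $B$ has at most three positive vertices, $g$ is a monomial. So $B,B'$ are translates of $T,T'$ by the same vector, against Lemma \ref{tetra}. This proves Proposition \ref{classes}.\qed

\section{Irreducibility}
We prove Theorem \ref{T2} ii), that is, that each block is a single class. For $q=1$ this follows from a) and b), so we assume $q\ge2$. By Lemma \ref{pairs} iii) we may denote an edge by its vector $\pm\ell$.

For an odd prime $p$ put $L_\ell=\sum\ell_i\xi_i^{p-1}\in\F_p[\xi]$. Two edges are {\em parallel} if their forms $L_\ell$ are proportional. The forms of non--parallel edges are coprime, being independent linear forms in the $\xi_i^{p-1}$. Parallel edges have the same colour.

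\subsection{The case $q+1=p$}\label{prime}
We work in an $I$--fibre and restrict to $I$. By \eqref{c}, $\mu_i\equiv-\xi_i^{q}$ modulo $p$. For an edge, Lemma \ref{basic} i) gives $\alpha_i+\gamma_i\le q$ in \eqref{c}. So $c(\ell)=p\,\tilde c(\ell)$, where no coefficient of $\tilde c(\ell)$ is divisible by $p$.

\begin{lemma}\label{poles}
Let $\mathcal E$ be a non--empty set of edges containing no triangle, and let $u_\ell\in\F_p^*$. Then $\sum_{\mathcal E}u_\ell\,\tilde c(\ell)^2/L_\ell\in\F_p(\xi)$ is not a polynomial.
\end{lemma}
\begin{proof}
By coprimality we may assume that all the edges are parallel, with form $L$, and that $L$ divides $\sum u_\ell\tilde c(\ell)^2$. The edges have a common support. We restrict to it and call it $I$.

Choose $J=\{i,j\}\subset I$ and an ordering of $I\setminus J$. Call an edge {\em minimal} if $(\gamma_l)_{l\in I\setminus J}$ is lexicographically minimal. Write $x=\xi_i$, $y=\xi_j$. Taking lowest terms in the other variables, we find that $\ell_ix^q+\ell_jy^q$ divides
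\begin{equation}\label{init}
\sum_{\ell\ {\rm minimal}}u_\ell\,x^{\gamma_i}y^{\gamma_j}f_\ell^2 ,
\end{equation}
where $f_\ell$ is a non--zero binary form of degree $q-|\ell|/2<q$. The divisor has $q$ distinct roots, different from $0$ and $\infty$. So there are at least two minimal edges, and $|I|\ge3$ by Lemma \ref{pairs} iii).

Orient the minimal edges so that they agree at one index outside $J$. They are then congruent modulo $p$, hence equal outside $J$. The coordinate sum of a difference is even and at most $4$ in modulus, so it is zero. Thus there are exactly two minimal edges, with coordinates $(a,-b)$ and $(a-p,p-b)$ on $J$, where $0<a,b<p$.

Suppose $a<p/2<b$, and put $g=\sum_{l\notin J}\gamma_l$. The exponents of $x$ in \eqref{init} lie between $a$ and $q-1-g+b$, and $a$ occurs. Lemma \ref{basic} i) gives $b\le a+g$. So these exponents differ by less than $q$, which is impossible for a non--zero multiple of $\ell_ix^q+\ell_jy^q$. The case $b<p/2<a$ is symmetric.

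An edge has at most one coordinate of each sign with modulus $>p/2$. Call it {\em short} if it has none. We have shown, for every choice of $J$ and of the ordering, that one minimal edge is short with $\ell_i\ell_j<0$, and that the other has $\gamma_l>p/2$ exactly for $l\in J$.

Let $|I|\ge4$. Fix $l\in I$, put it first in the ordering and let $J$ vary in $I\setminus l$. The short edges obtained have the same $\gamma_l$. So they are congruent up to sign, and therefore equal up to sign. But three coordinates cannot have pairwise opposite signs.

Let $|I|=3$. The three choices of $J$ give three edges which are not short and, for the same reason, at least two short ones. The ratio modulo $p$ of two different short edges is not $\pm1$, so all the edges are black. Three of these five edges join vertices of one sign, and their vectors lie in a plane. By Lemma \ref{pairs} i) they form a triangle, a contradiction.
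\end{proof}

Let $\mathcal O$ be the completion of the localization of $\Z[\sqrt{\xi_i}]_{i\in I}$ at the prime $(p)$, and $v$ its valuation. The valuation of $(a-b,\mu)$ is $v(a-b):=\min_iv(a_i-b_i)$. Let $C$ be the matrix of the fibre, and put
$$\rho_a=\sum_{b\ {\rm adjacent\ to}\ a}\frac{\sigma_a\sigma_b\,\tilde c(a-b)^2}{(a-b,\mu)},\qquad\delta_a=(a,\mu)+p^2\rho_a .$$

\begin{lemma}\label{padic}
There is a matrix $U=1+V+O(p^2)$ over $\mathcal O$, preserving each $I$--component, with $UCU^{-1}={\rm diag}(\delta_a)+O(p^3)$. Here $V=O(p)$, and $V_{ab}=0$ if $|a-b|_\infty>2q$. If $a\ne b$ are not both isolated, then $v(\delta_a-\delta_b)=\min(2,v(a-b))$.
\end{lemma}
\begin{proof}
Write $C=C_0+pH$, with $C_0$ the diagonal part, and put $X_{ab}=H_{ab}/(a-b,\mu)$ for $a\ne b$. Conjugation by $1+pX$ gives $C_0+p^2XH+O(p^3)$, and $(XH)_{aa}=\rho_a$. If $(XH)_{ab}\ne0$ with $a\ne b$, then $|a-b|_\infty\le2q<p^2$. So $Y_{ab}=p^2(XH)_{ab}/(a-b,\mu)$ is $O(p)$, and we take $U=(1+Y)(1+pX)$.

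The last claim is clear if $v(a-b)\le1$. Otherwise $a,b$ are not adjacent, and we apply Lemma \ref{poles} to the edges through $a$ or $b$.
\end{proof}

On an $I$--component the eigenvalues are therefore $\delta_a+O(p^3)$, one for each vertex. The roots of a proper monic factor with integer coefficients correspond to a proper subset $B$. Their sum is a polynomial, so $\sum_{B}\rho_a$ is a polynomial modulo $p$. The edges inside $B$ cancel in this sum, and those leaving $B$ contradict Lemma \ref{poles}. Hence {\em if $q+1$ is prime, every $I$--component is an $I$--class.}

\subsection{Lowering the degree}
Now let $m\ge3q+2n-2$, and suppose that a block has a proper class $B$. Call an edge {\em crossing} if it has exactly one end in $B$. Let $2r$ be the least length of a crossing edge. Among the crossing edges of this length choose one with minimal support $I$, and let $F$ be its $I$--fibre. By a) and b), $|I|\ge3$, so $r\ge2$. From now on $B$ stands for $B\cap F$, and $B'=F\setminus B$.

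For each of the at most $2n-1$ vertices outside $F$, mark an index outside $I$ at which it differs from $F$. Since $|I|\le2q$, there is a set $Z$ of $q-1$ unmarked indices outside $I$. Then $F$ is also an $(I\cup Z)$--fibre. By \eqref{c}, its matrix restricted to $I\cup Z$ is, up to a scalar which we absorb in $t$,
$$C(g)=\sum_{s=1}^qg_sC^{(s)},\qquad g_s=\frac{q!(q+1)!}{s!(s+1)!}\sum_{\alpha\in\N^Z,\ |\alpha|=q-s}\frac{\xi^\alpha}{\alpha!^2},$$
where the $C^{(s)}$ are restricted to $I$. Let $\mathbf e_s$ be the basis of the space of the $g$'s.

\begin{lemma}\label{pencil}
Regard $g_1,\dots,g_q$ as independent variables. Then $\det(t-C(g))$ has a monic factor $\hat P$, homogeneous in $(t,g)$, with the following property. For every $s$, the set $B$ is a union of $I$--classes for $C^{(s)}$, and $\hat P|_{g=\mathbf e_s}$ is the product of their polynomials.
\end{lemma}
\begin{proof}
The product formula for the Bessel function $J_0$ reads $\sum x^j/j!^2=\prod(1+x/x_j)$ with all $x_j>0$. So every non--constant Taylor coefficient of the logarithm of this series is non--zero. It follows that $g_{q-1},\dots,g_1$ are related to the first $q-1$ power sums of the $\xi_z$, $z\in Z$, by an invertible triangular substitution. They thus freely generate the symmetric polynomials in these variables, while $g_q=1$.

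The characteristic polynomial is symmetric in the $\xi_z$, and it is squarefree when they vanish. So its monic factors are symmetric, hence polynomials in $g$, and we can homogenize them. The same applies to the $J$--fibres in $F$, for $\emptyset\ne J\subset I$.

We prove the stated property for the factor of any $(J\cup Z)$--class $B_1\subset F$, by induction on $|J|$. It is trivial for $|J|=1$. In general the factor at $g=\mathbf e_s$ corresponds to a union $B_2$ of $J$--classes for $C^{(s)}$, in the same $J$--fibre. Set $\xi_i=0$ for some $i\in J$. By induction and c), $B_1$ and $B_2$ have the same projection to $\Z^{J\setminus i}$, so they are equal. Finally, $B$ is a union of $(I\cup Z)$--classes.
\end{proof}

If $r+1$ is prime, the case $s=r$ contradicts \S\ref{prime}. So $r+1$ is composite and $r\ge3$.

Call a prime $p$ {\em admissible} if $5\le p\le r<2p$, or if $p=r=3$. The crossing edges of length $2r$ in $F$ have support $I$ and satisfy $\gamma_i\le r$. Their coordinates of one sign sum to at most $r+1$ in modulus, and to $r$ if the edge is black. In particular none of these edges vanishes modulo $p$. Let $\mathcal E_p$ be the set of those having the largest number of $\gamma_i\ge p$.

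\begin{lemma}\label{ident}
If $p$ is admissible, then $\sum_{\mathcal E_p}u_\ell\,\xi^{\gamma}/L_\ell=0$ in $\F_p(\xi)$, for some $u_\ell\in\F_p^*$.
\end{lemma}
\begin{proof}
The matrix $C=C^{(p-1)}$ has no crossing edges, so $C=C_B\oplus C_{B'}$. The two summands have disjoint spectra. Let $W$ and $W'$ be the $B\times B'$ and $B'\times B$ parts of $C^{(r)}$. At $g=\mathbf e_{p-1}+\varepsilon\mathbf e_r$, the sum of the roots of $\hat P$ is affine in $\varepsilon$. Its second order term therefore vanishes:
$${\rm tr}(\Theta W')=0,\qquad\text{where}\quad C_B\Theta-\Theta C_{B'}=W .$$
By \eqref{c}, the non--zero entries of $W,W'$ are a fixed constant times $\pm\xi^{\gamma/2}/\gamma!$. Rescale them so that the entries of $\mathcal E_p$ are units. The others are then $O(p)$.

Conjugate by the matrix $U$ of Lemma \ref{padic}, which turns $W$ into $\tilde W=W+VW-WV+O(p^2)$. If $v(a-b)\ge1$, then $\tilde W_{ab}=O(p)$. If $v(a-b)\ge2$, then $\tilde W_{ab}=O(p^2)$, because $r+2(p-1)<p^2$.

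The entries with $a,b$ both isolated for $C$ decouple, and for them $\Theta_{ab}=W_{ab}/(a-b,\mu)$. On the other entries, the conjugated equation is multiplication by $\delta_a-\delta_b$, of valuation at most $2$, plus an operator which is $O(p^3)$. Since $\tilde W_{ab}/(\delta_a-\delta_b)\in\mathcal O$, the solution is congruent to this quotient modulo $p$. Hence
$$0={\rm tr}(\Theta W')\equiv\sum_{\mathcal E_p}\frac{W_{ab}W'_{ba}}{(a-b,\mu)}\pmod p.\qedhere$$
\end{proof}

For $\ell\in\mathcal E_p$ write $\gamma=\gamma^0+(p-1)\beta$, where $\beta_i=1$ if $\gamma_i\ge p$ and $\beta_i=0$ otherwise. Put $J=\{i\in I:\gamma_i\ne p\}$.

\begin{lemma}\label{alt}
Let $p$ be admissible and let $\ell\in\mathcal E_p$ have all $\gamma_i\le2p-2$. Then one of the following holds.

(A) For each $i\in J$, $\mathcal E_p$ contains an edge parallel to $\ell$, with the same $\gamma^0$, whose only coordinate of modulus $>p$ is the $i$--th. In particular $\gamma_i^0\ge2$ on $J$, and $\ell$ has exactly one $\gamma_i>p$.

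(B) Two coordinates of $\ell$ equal $p$ and $-p$, and exchanging them gives another edge.
\end{lemma}
\begin{proof}
Put $X_i=\xi_i^{p-1}$. The identity of Lemma \ref{ident} splits according to $\gamma$ modulo $p-1$. The vector $\gamma^0$ of $\ell$ is the least positive representative of its residue class, and $|\gamma^0|$ is constant on $\mathcal E_p$. So all the edges in this residue class have the same $\gamma^0$. Those parallel to $\ell$ give a numerator $N=\sum u'_\ell X^\beta$, with $u'_\ell\neq0$, which is divisible by $L_\ell$.

The polynomial $N$ has degree at most one in each $X_i$. It is divisible by $X_i$ for $i\in I\setminus J$, while $L_\ell$ involves exactly the $X_i$ with $i\in J$. So if $N\ne0$, it is a constant times $L_\ell\prod_{I\setminus J}X_i$. This is (A).

If $N=0$, another parallel edge has the same $\gamma$. Suitably oriented, it agrees with $\ell$ on $J$. The difference has entries $0,\pm2p$, and its sum is $0$ since $2p>4$. As $|I\setminus J|\le3$, we get (B).
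\end{proof}

\subsection{Conclusion}
Let $p$ be the largest prime $\le r$, and $p'$ the prime before it. Since $r+1$ is composite,
$$2r<3p-1,\qquad\text{and if $r>p$, then $r\le2p'-2$ or $r=9$.}$$
For $r\le30$ this is checked directly. For larger $r$ it follows from Nagura's theorem \cite{Na} that there is a prime between $x$ and $6x/5$ for every $x\ge25$. In particular $p$ is admissible, and so is $p'$ if $r>p$.

Take $\ell\in\mathcal E_p$. We claim that two of its $\gamma_i$ equal $p$. If not, (A) holds, and either $|J|\ge3$, or $|J|=2$ and $|I|=3$.

If $|J|\ge3$, any two of the edges in (A) have the same $\gamma_l$ for some $l\in J$. So they are congruent up to sign. This gives $\gamma_i^0-1\equiv-\gamma_i^0$ modulo $p$, that is $\gamma_i^0=(p+1)/2$. Then one of them has $\gamma_i=(3p-1)/2>r$, which is impossible.

In the other case the two edges are, up to sign, $(a+p-1,\pm b,-p)$ and $(\pm a,b+p-1,-p)$, with $a,b\ge2$. Their coordinate sums lie in $\{0,\pm2\}$, so they are $a-b-1$ and $b-a-1$. Thus one edge is black and the other red, although they are parallel. The claim follows.

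Hence $r>p$. Two coordinates of $\ell$ are $p$ and $-p$, and the others have modulus at most $r+1-p<p'$. Such an edge satisfies neither (A) nor (B) for the prime $p'$. So $\ell\notin\mathcal E_{p'}$, and the edges of $\mathcal E_{p'}$ have at least three $\gamma_i\ge p'$. This forces $2p'\le r+1$, that is $r=9$, $p=7$, $p'=5$. Also $|I|\ge4$, because the remaining $\gamma_i$ of $\ell$ sum to $4$ and are at most $3$.

Up to order and sign, an edge of $\mathcal E_5$ is $(5,5,-\gamma_3,-\gamma_4,\dots)$, with $\sum_{i\ge3}\gamma_i=8$ and $5\le\gamma_3\le7$. Apply Lemma \ref{alt} to it. In case (A) we get the edges $(5,5,-6,-2)$ and $(5,5,-2,-6)$, which are not parallel modulo $5$. In case (B) we get $(5,5,-5,-\gamma_4,\dots)$ and $(5,-5,5,-\gamma_4,\dots)$. Take the origin at $v_1$ and add the last relations in \eqref{cons} for these two edges. We find that a sum of four squares equals $-2\sum_{i\ge4}\gamma_i|v_i|^2<0$. This contradiction proves Theorem \ref{T2} ii).\qed

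\section{Large blocks}
We prove Theorem \ref{T3}. The basic configuration, the {\em core}, consists of $0$ and
\begin{gather*}
b_1=(0,-2,2,0),\quad b_2=(-2,3,0,-1),\quad b_3=(-1,-2,5,-2),\\
b_4=(-3,2,1,-2),\quad b_5=(-2,-1,4,-3).
\end{gather*}
These vectors span $\R^4$, and their only relation is $b_1+b_2-b_3-b_4+b_5=0$. Each of the six products of two different coordinates satisfies the same relation.

The segments $0b_1$, $b_2b_4$, $b_3b_5$ have length $4$, and $0b_2$, $b_1b_3$ have length $6$. So the core is connected for $q\ge3$. For $q=2$ we connect it by adding, with two new indices, the points $(-2,1,0,0)+e_5$ and $(0,-2,3,-2)+e_6$.

Take $s$ copies of this configuration on disjoint sets of indices, the first containing the index $1$. For each unused index $j\le n$ add the point $e_j-e_1$. We obtain a connected set $\mathcal B\subset\Z^n$ of $n+1+s$ points. Put $\sigma_b=1+\eta(b)$. We want the points $e_1+b$, $b\in\mathcal B$, to have the same energy for the momentum $h=x-v_1$. By \eqref{root} this means
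\begin{equation}\label{sys}
\sum_ib_i|x-v_i|^2+Q(b)=0\qquad(b\in\mathcal B),
\end{equation}
where $b_i$ now denotes a coordinate. For $x=0$ the equations read $\sigma_b|\pi(b)|^2=\pi^{(2)}(b)$. The set $\mathcal B$ spans $\R^n$, and its linear relations also hold for $Q$. So \eqref{sys} is equivalent to $n$ equations $|x-v_i|^2=\varrho_i$, where the $\varrho_i$ are rational linear forms in the $D_{jl}$.

{\em A real solution.} Put $x=0$. For one core, the equations define a rational subspace $\mathcal G$ of symmetric $4\times4$ matrices, on which the six $D_{ij}$ are free coordinates. It contains the Gram matrix of
$$(-1,4,\sqrt3),\quad(1,6,\sqrt3),\quad(3,6,\sqrt3),\quad(5,4,\sqrt3).$$
Indeed both sides of the five equations equal $16,36,52,-20,-20$. The kernel of this matrix is spanned by $f=(-1,3,-3,1)$. The value $-Q(f)$ of the quadratic form at $f$ is not identically zero on $\mathcal G$. So $\mathcal G$ contains a positive definite matrix.

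Place the $s$ cores in mutually orthogonal subspaces of $\R^n$. Every other point of $\mathcal B$ is $b'+e_j$, where $\eta(b')=-1$, $b'$ is supported on a core and $j$ is new. Its equation says that $v_j$ lies on a hyperplane with normal $\pi(b')\ne0$. So \eqref{sys} has a solution with the $n$ vectors $v_i-x$ linearly independent. By the implicit function theorem, such solutions exist for all $(v_1,\dots,v_n)$ in an open set.

{\em Rational solutions.} By the Hasse--Minkowski theorem, a positive definite rational form in at least four variables represents every positive rational number \cite[Ch.~IV]{Se}. Diagonalizing, and choosing orthogonal vectors one at a time, we see that every positive definite rational $4\times4$ matrix is the Gram matrix of four vectors of $\Q^n$, since $n\ge7$. Also $O(n,\Q)$ is dense in $O(n,\R)$, by the Cayley transform. We can thus approximate $x$, then the cores, and then the remaining $v_j$ on their hyperplanes, by a rational solution.

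The sites are $x+\sigma_b\sum b_i(v_i-x)$. By linear independence they are distinct and different from $v_1,\dots,v_n$. Choose $v_{n+1},\dots,v_m$ in any way which avoids them. The rational sets $S$ so obtained are dense in an open subset of $\R^{nm}$. Given a non--zero polynomial, pick such an $S$ at which its top homogeneous part is non--zero. Multiplying $x$ and $S$ by a large common denominator gives an integral set at which the polynomial does not vanish, and whose graph has a component with at least $n+1+s$ points.\qed

\end{document}
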